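\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\g{\mathfrak g}
\def\sl{\mathfrak{sl}}
\def\lev{\mathfrak l}
\def\Mb{\overline{\mathcal M}}
\def\lam{\boldsymbol\lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Conformal block divisors and random walks in alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the first Chern class of a bundle of conformal blocks on $\Mb_{0,n}$ through the crossings of the walls of an alcove by the random walk attached to its weights. At the critical level in type $A$ these crossings can be listed, and we deduce that the conformal block divisor is the degree one Gromov--Witten divisor of a Grassmannian. This answers a question of Belkale and Gibney and proves the GW\,$\equiv$\,CB conjecture of Chen, Gibney, Heller, Kalashnikov, Larson and Xu. For every simple Lie algebra we also compute the divisor at the theta level and decide when it vanishes.
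\end{abstract}
\maketitle

\section{Introduction}
It is known since the work of Witten \cite{Witten} that the ranks of the bundles of conformal blocks of type $A$ are Gromov--Witten numbers of Grassmannians (see \cite{Belkale} for a proof). On the moduli space $\Mb_{0,n}$ of stable pointed rational curves, both theories also produce base point free divisors. Those of the first theory are the first Chern classes of the bundles, computed by Fakhruddin \cite{Fakhruddin}. Those of the second were studied by Belkale and Gibney \cite{BG}, who asked whether the two kinds agree in the following situation. Take $n$ partitions with at most $r$ rows and $k$ columns, of total size $(r+1)(k+1)$. Read as weights of $\sl_{r+1}$, they define a conformal block divisor at level $k$, which is then called the critical level. Read as Schubert conditions in the Grassmannian $\Gr(r,r+k)$, they define a divisor swept out by the pointed lines which satisfy these conditions. The GW\,$\equiv$\,CB conjecture of Chen, Gibney, Heller, Kalashnikov, Larson and Xu \cite{CGHKLX} asserts that these two divisors are numerically equivalent. The case where the Grassmannian is a projective space is in \cite{BG}. In \cite{CGHKLX} the conjecture is reduced to $n=4$, and it is proved when the partitions have at most $2(r+1)$ rows altogether. To our knowledge the general case has remained open. We prove it here for all $r$, $k$ and $n$ (theorem \ref{main}).

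We use discretized characters as presented by Defosseux \cite{Defosseux}, who observed that fusion coefficients govern random walks in an alcove as Littlewood--Richardson coefficients govern random walks in a Weyl chamber, the former being obtained from the latter by discretizing the characters. From this point of view the rank of a bundle of conformal blocks counts bridges in an alcove, and Fakhruddin's formula is an alternating sum of mean values of the Casimir function along these bridges. In a Weyl chamber the same sum vanishes, because the Casimir operator has order two. So the divisor only records what the Casimir function loses when a walk of the chamber is folded back into the alcove. This gives a formula for every simple Lie algebra and every level (theorem \ref{fold}). At the critical level only one kind of crossing survives. The loss is linear in its depth, and summing over the depths produces the kernel which counts lines. The proof thus runs along the following row.
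\begin{center}
\begin{tabular}{ccccccc}
Conformal block & $\to$ & Bridge in & $\to$ & Crossings of & $\to$ & Lines in a\\
divisor & & an alcove & & the affine wall & & Grassmannian.
\end{tabular}
\end{center}
\medskip
Outside type $A$ the part of the critical level is played by the theta level of \cite{BGM1}, above which all the divisors vanish. The same formula shows that at this level the divisor is an explicit multiple of a Gromov--Witten divisor of a projective space (theorem \ref{theta}). This solves, at that level and in all types, the nonvanishing problem studied in \cite{BGM2}.

Section \ref{sl2} goes through the argument for $\sl_2$. The two families of divisors are defined in section \ref{notations}, and section \ref{fusion} recalls what we need about fusion coefficients. The general formula is established in section \ref{bridges}. We apply it to the theta level in section \ref{thetalevel} and to the conjecture in section \ref{lines}.

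Several ingredients are borrowed. The folding rule is that of Kac and Walton \cite{Kac,Walton}, and its form in type $A$ goes back to Goodman and Wenzl \cite{GoodmanWenzl}. The loss of the Casimir function is the degree shift which appears in the Weyl--Kac formula and in Teleman's proof of the fusion rules \cite{Teleman}. The passage from lines to a two-step flag variety comes from \cite{BKT} and is already used in \cite{CGHKLX}. Levi subalgebras are used in \cite{BGM2} to obtain nonvanishing results. Walks in an alcove and the quantum cohomology of Grassmannians also meet in \cite{GLT,BHT}, where the questions are probabilistic.

\section{The case of $\sl_2$}\label{sl2}
Here the result is known \cite{Fakhruddin,BG}, but the whole mechanism is visible. Let $k\ge1$ and let $a_1,\dots,a_4\in\{0,\dots,k\}$ have sum $2k+2$. For $J\subset\{1,2,3,4\}$ put $a_J=\sum_{j\in J}a_j$. The discretized characters of level $k$ satisfy $\chi_{k+1+m}=-\chi_{k+1-m}$, and under this reflection the Casimir function $a(a+2)/2$ decreases by $2(k+2)m$. Theorem \ref{fold} will show that the bundle of conformal blocks on $\Mb_{0,4}$ has degree $-\frac12\sum_J(-1)^{|J|}X(J)$. Here $X(J)$ counts, with weight $m$, the walks which go from $0$ to some point $k+1+m$, $m\ge1$, with the steps indexed by $J$, are reflected, and return from $k+1-m$ to $0$ with the other steps. The first steps reach at most $a_J$ and the others descend by at most $2k+2-a_J$. So at most one walk contributes, and the degree is
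\begin{align}\label{degsl2}
-\frac12\sum_{J}(-1)^{|J|}(a_J-k-1)_+ .
\end{align}

Let us compare this with a number of lines. We write $[\,\cdot\,]Q$ for the coefficient of a monomial in a polynomial $Q$. For any polynomial $Q(u,v)$ and any $p\ge1$,
\begin{align}\label{parts}
\sum_{m\ge1}m\,[u^{p+m}v^{p-m}]\,(u-v)^2Q=[u^{p-1}v^{p-1}]\,Q.
\end{align}
Indeed, if $Q_m=[u^{p-1+m}v^{p-1-m}]Q$, the left hand side is $\sum_{m\ge1}m(Q_{m-1}-2Q_m+Q_{m+1})=Q_0$. The lines of $\P^k$ which meet a linear subspace of codimension $a$ form the special Schubert class $(u^a-v^a)/(u-v)$ of $\Gr(2,k+1)$. Hence the number of lines meeting four general subspaces of codimensions $a_j$ is
$$-\frac12\,[u^kv^k]\,(u-v)^2\prod_{j=1}^4\frac{u^{a_j}-v^{a_j}}{u-v},$$
and (\ref{parts}) with $p=k+1$ turns it into (\ref{degsl2}). This last computation holds for all nonnegative integers $a_j$ with sum $2k+2$. By the Pieri rule, the number obtained is positive if $1\le a_j\le k$ for all $j$, and is zero otherwise.

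\section{Notations and definitions}\label{notations}
Let $\g$ be a simple complex Lie algebra, with weight lattice $P$, set of dominant weights $P_+$, Weyl group $W$ and highest root $\theta$. The invariant inner product is normalized by $(\theta|\theta)=2$. We denote by $\rho$ half the sum of the positive roots, by $h^\vee=1+(\rho|\theta)$ the dual Coxeter number and by $w_0$ the longest element of $W$. For $\nu\in P_+$, the irreducible module $V_\nu$ has character $\ch_\nu$, its dual has highest weight $\nu^*=-w_0\nu$, and the Casimir element acts on it by
$$c(\nu)=|\nu+\rho|^2-|\rho|^2 .$$
We fix a level $k\ge1$ and put
$$\kappa=k+h^\vee,\qquad P_+^k=\{\mu\in P_+:(\mu|\theta)\le k\}.$$
Let $n\ge4$ and $\lam=(\lambda^1,\dots,\lambda^n)\in(P_+^k)^n$. For a subset $I$ of $\{1,\dots,n\}$, with complement $I^c$, we define $\ch_I$ and the multiplicities $M_I^\nu$ by
$$\ch_I=\prod_{i\in I}\ch_{\lambda^i}=\sum_{\nu\in P_+}M_I^\nu\ch_\nu .$$

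A partition of $\{1,\dots,n\}$ into four nonempty blocks $A_1,\dots,A_4$ determines an \emph{F-curve} $F\subset\Mb_{0,n}$. It is obtained by attaching, to the four points of a varying element of $\Mb_{0,4}$, fixed curves which carry the markings $A_1,\dots,A_4$. For $J\subset\{1,2,3,4\}$ we write $A_J=\bigcup_{j\in J}A_j$. By the results of Keel \cite{Keel}, a class in $\mathrm{Pic}(\Mb_{0,n})$ is determined by its degrees on the F-curves.

We denote by $\mathbb V(\g,\lam,k)$ the bundle of conformal blocks on $\Mb_{0,n}$, in its globally generated form of \cite{Fakhruddin}. The \emph{conformal block divisor} is
$$D(\g,\lam,k)=c_1(\mathbb V(\g,\lam,k)).$$

When $\g=\sl_{r+1}$, the elements of $P_+^k$ are the partitions with at most $r$ rows and $k$ columns. They also index the Schubert classes $\sigma_\lambda$ of the Grassmannian $\Gr(r,r+k)$ of $r$-planes in $\C^{r+k}$. Suppose that
\begin{align}\label{critical}
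|\lambda^1|+\dots+|\lambda^n|=(r+1)(k+1).
\end{align}
The space $\Mb_{0,n}(\Gr(r,r+k),1)$ of stable maps of degree one has dimension $(r+1)(k+1)+n-4$. It comes with evaluation maps $\ev_i$ and a morphism $\eta$ to $\Mb_{0,n}$. The \emph{Gromov--Witten divisor} is
$$G(r,\lam,k)=\eta_*\Big(\prod_{i=1}^n\ev_i^*\sigma_{\lambda^i}\Big)\in\mathrm{Pic}(\Mb_{0,n}).$$

\section{Fusion coefficients}\label{fusion}
The facts of this paragraph can be found in \cite[sections 4 and 5]{Defosseux} and \cite[chapter 13]{Kac}. Let $\Lambda$ be the lattice spanned by the long roots, and let $W_k$ be the group generated by $W$ and the translations by $\kappa\Lambda$. Every orbit of $W_k$ meets the set of dominant points $x$ with $(x|\theta)\le\kappa$ exactly once. The substitution $e^\xi\mapsto\exp(-2i\pi(\xi|\sigma+\rho)/\kappa)$, for $\sigma\in P_+^k$, defines a ring homomorphism $\chi$ from characters to functions on $P_+^k$. The \emph{discretized characters} are the functions $\chi_\nu=\chi(\ch_\nu)$. Those indexed by $P_+^k$ form a basis. If $\nu+\rho$ lies on a wall of $W_k$, then $\chi_\nu=0$. Otherwise there are unique $w\in W_k$ and $\hat\nu\in P_+^k$ with $\hat\nu+\rho=w(\nu+\rho)$, and
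\begin{align}\label{alt}
\chi_\nu=\det(w)\chi_{\hat\nu}.
\end{align}
We call $\hat\nu$ the \emph{folding} of $\nu$. We put $\chi_I=\chi(\ch_I)$ and define the fusion coefficients by
$$\chi_I=\sum_{\mu\in P_+^k}N_I^\mu\chi_\mu .$$
They satisfy
\begin{align}\label{trunc}
0\le N_I^\mu\le M_I^\mu,
\end{align}
the case of several factors following by induction from that of two. The random walk in the alcove with increment $\gamma\in P_+^k$ goes from $\mu$ to $\mu'$ with probability $N_{\mu,\gamma}^{\mu'}\chi_{\mu'}(0)/(\chi_\mu(0)\chi_\gamma(0))$, where $N_{\mu,\gamma}^{\mu'}$ is the coefficient of $\chi_{\mu'}$ in $\chi_\mu\chi_\gamma$. All these walks have a common invariant probability measure $\pi$, proportional to $\chi_\mu(0)^2$. Writing $\pi(f)$ for the mean of a function $f$, one has
\begin{align}\label{orth}
\pi(\chi_\mu\chi_{\mu'})=1_{\mu'=\mu^*},\qquad \mu,\mu'\in P_+^k .
\end{align}

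By the Verlinde formula (see \cite{Beauville,Teleman}), the rank of $\mathbb V(\g,\lam,k)$ is $\pi(\chi_{\{1,\dots,n\}})$. Fakhruddin's formulas \cite[corollary 3.5 and proposition 2.7]{Fakhruddin} can then be stated as follows. For $n=4$,
\begin{align}\label{Fak1}
2\kappa\deg D(\g,\lam,k)=\pi(\chi_{\{1,2,3,4\}})\sum_{i=1}^4c(\lambda^i)-\sum_{j=2}^4\sum_{\mu\in P_+^k}c(\mu)N_{\{1,j\}}^\mu N_{\{1,j\}^c}^{\mu^*}.
\end{align}
For any $n$ and any F-curve,
\begin{align}\label{Fak2}
D(\g,\lam,k)\cdot F=\sum_{\boldsymbol\mu\in(P_+^k)^4}\deg D(\g,\boldsymbol\mu,k)\prod_{j=1}^4N_{A_j}^{\mu^j}.
\end{align}

\section{Bridges in an alcove}\label{bridges}
For $I\subset\{1,\dots,n\}$ we let
$$b(I)=\frac1{2\kappa}\sum_{\mu\in P_+^k}c(\mu)N_I^\mu N_{I^c}^{\mu^*}.$$
When the rank is not zero, this has a simple meaning. Run the walk in the alcove from $0$ with increments $\lambda^i$, those indexed by $I$ coming first, and condition it to be back at $0$ at time $n$. At time $|I|$ this bridge is at $\mu$ with a probability proportional to $N_I^\mu N_{I^c}^{\mu^*}$. So $b(I)$ is the rank times the mean value of $c/2\kappa$ at that time.

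In what follows, sums over $J$ run over the sixteen subsets of $\{1,2,3,4\}$.

\begin{lem}\label{mean}
For every F-curve, $D(\g,\lam,k)\cdot F=-\frac12\sum_J(-1)^{|J|}b(A_J)$.
\end{lem}
\begin{proof}
Let $H$ be the linear operator on functions on $P_+^k$ such that $H\chi_\mu=\frac{c(\mu)}{2\kappa}\chi_\mu$ for $\mu\in P_+^k$. By (\ref{orth}),
\begin{align}\label{bH}
b(I)=\pi\big(H(\chi_I)\chi_{I^c}\big).
\end{align}
Formula (\ref{Fak1}) says that the degree on $\Mb_{0,4}$ is the value at $(\chi_{\lambda^1},\dots,\chi_{\lambda^4})$ of the multilinear form
$$\Phi(f_1,\dots,f_4)=\sum_{j=1}^4\pi\Big(H(f_j)\prod_{i\ne j}f_i\Big)-\sum_{j=2}^4\pi\Big(H(f_1f_j)\prod_{i\ne1,j}f_i\Big).$$
Hence (\ref{Fak2}) gives
$$D(\g,\lam,k)\cdot F=\Phi(\chi_{A_1},\dots,\chi_{A_4})=\sum_{j=1}^4b(A_j)-\sum_{j=2}^4b(A_1\cup A_j).$$
Now $b(I)=b(I^c)$ because $c(\mu)=c(\mu^*)$, and $b(\emptyset)=0$ because $c(0)=0$. The lemma follows.
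\end{proof}

\begin{defn}
The \emph{depth} of $\nu\in P_+$ is
$$e(\nu)=\frac{c(\nu)-c(\hat\nu)}{2\kappa}$$
if $\chi_\nu\neq0$, and $e(\nu)=0$ otherwise. The \emph{crossing number} of $I\subset\{1,\dots,n\}$ is
$$X(I)=-\sum_{\nu\in P_+}e(\nu)\,M_I^\nu\,\pi(\chi_\nu\chi_{I^c}).$$
\end{defn}
The depth vanishes on $P_+^k$. Thus $X(I)$ is a signed and weighted count of the walks which move in the Weyl chamber with the increments indexed by $I$, are then outside the alcove, and return to $0$ in the alcove after being folded.

\begin{theo}\label{fold}
For every $\g$, $k$, $\lam$ and every F-curve,
$$D(\g,\lam,k)\cdot F=-\frac12\sum_J(-1)^{|J|}X(A_J).$$
\end{theo}
\begin{proof}
Let $C$ be the linear operator on characters with $C\ch_\nu=c(\nu)\ch_\nu$. By (\ref{alt}), for every $\nu\in P_+$,
$$H\chi_\nu=\Big(\frac{c(\nu)}{2\kappa}-e(\nu)\Big)\chi_\nu .$$
Together with (\ref{bH}) this gives, for every $I$,
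\begin{align}\label{split}
b(I)=\frac1{2\kappa}\,\pi\big(\chi(C(\ch_I)\ch_{I^c})\big)+X(I).
\end{align}
Let $\delta=\sum_{w\in W}\det(w)e^{w\rho}$, and let $\nabla^2$ be the Laplacian, $\nabla^2e^\xi=|\xi|^2e^\xi$. By the Weyl character formula, $C$ is the restriction of $\delta^{-1}(\nabla^2-|\rho|^2)\delta$, a differential operator of order two on the field of fractions of $\Q[P]$. Its iterated commutator with the multiplications by $\ch_{A_1},\dots,\ch_{A_4}$ is therefore zero. Applying this commutator to the constant $1$, we find
$$\sum_J(-1)^{|J|}\,C(\ch_{A_J})\ch_{A_J^c}=0 .$$
So the first term of (\ref{split}) disappears from the alternating sum of lemma \ref{mean}.
\end{proof}

\section{Application to the theta level}\label{thetalevel}
In this section $\g$ is arbitrary. Put $a_i=(\lambda^i|\theta)$ and $a_I=\sum_{i\in I}a_i$. Following \cite{BGM1}, we say that $k$ is the \emph{theta level} of $\lam$ if $a_1+\dots+a_n=2k+2$.

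Let $\lev$ be the centralizer in $\g$ of the coroot $\theta^\vee$. It is a Levi subalgebra, whose Weyl group $W_\lev$ is the stabilizer of $\theta$. We write $\lev=\C\theta^\vee\oplus\lev_0$, the sum being orthogonal. The eigenspace of $\theta^\vee$ in $V_\nu$ for its largest eigenvalue $(\nu|\theta)$ is the irreducible $\lev$-module $V_\nu^\lev$ of highest weight $\nu$. We let
$$d(\lam)=\dim\big(V_{\lambda^1}^\lev\otimes\dots\otimes V_{\lambda^n}^\lev\big)^{\lev_0}.$$

\begin{prop}\label{Xtheta}
At the theta level, $X(I)=d(\lam)\,(a_I-k-1)_+$ for every $I$.
\end{prop}
\begin{proof}
We first note that for every nonzero $\gamma\in\Lambda$ there is a long root $\beta$ with $(\gamma|\beta)\ge2$. Indeed we may suppose $\gamma$ dominant. If the integer $(\gamma|\theta)$ were at most $1$, then $\kappa\gamma$ and $0$ would be two points of the fundamental domain in the same orbit of $W_k$.

Let $\nu$ give a nonzero term of $X(I)$, and put $\mu=\hat\nu$. Then $M_I^\nu\ne0$ and, by (\ref{alt}) and (\ref{orth}), $N_{I^c}^{\mu^*}\neq0$. Using (\ref{trunc}) we get $(\nu|\theta)\le a_I$ and $(\mu|\theta)\le a_{I^c}$, so that
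\begin{align}\label{up}
(\mu+\rho|\theta)+(\nu+\rho|\theta)\le 2k+2+2(h^\vee-1)=2\kappa .
\end{align}
Write $\mu+\rho=w(\nu+\rho-\kappa\gamma)$ with $w\in W$ and $\gamma\in\Lambda$. As $\mu\ne\nu$, we have $\gamma\ne0$. For any long root $\beta$ with $(\gamma|\beta)\ge2$,
\begin{align}\label{down}
(\mu+\rho|\theta)\ge(\mu+\rho|-w\beta)=\kappa(\gamma|\beta)-(\nu+\rho|\beta)\ge2\kappa-(\nu+\rho|\theta).
\end{align}
So all the inequalities in (\ref{up}) and (\ref{down}) are equalities. Since $\mu+\rho$ and $\nu+\rho$ are regular and dominant, this means that
$$\beta=\theta,\quad w\theta=-\theta,\quad(\gamma|\theta)=2,\quad(\nu|\theta)=a_I,\quad(\mu|\theta)=a_{I^c}.$$

We claim that $\gamma=\theta$. Otherwise $\gamma'=\gamma-\theta$ is a nonzero element of $\Lambda$ orthogonal to $\theta$. Choose a long root $\beta$ with $(\gamma'|\beta)\ge2$. Replacing $\beta$ by $s_\theta\beta$ if needed, we can assume that $(\beta|\theta)\ge0$. Then $(\gamma|\beta)\ge2$, so $\beta=\theta$ by the above, which contradicts $(\gamma'|\theta)=0$.

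Put $m=(\nu+\rho|\theta)-\kappa=a_I-k-1$. It is positive, since $a_{I^c}=(\mu|\theta)\le k$. We now have $\mu+\rho=ws_\theta(\nu+\rho-m\theta)$ with $ws_\theta\in W_\lev$. Both $\mu+\rho$ and $\nu+\rho-m\theta$ are regular and dominant for $\lev$, so $w=s_\theta$. Thus
$$\mu=\nu-m\theta,\qquad\chi_\nu=-\chi_\mu,\qquad e(\nu)=\frac{|\nu+\rho|^2-|\nu+\rho-m\theta|^2}{2\kappa}=m .$$
In particular $X(I)=0$ if $a_I\le k+1$.

Suppose that $a_I\ge k+2$. Then $a_{I^c}\le k$, so all the constituents of $\ch_{I^c}$ lie in $P_+^k$, and they have the same multiplicities in $\chi_{I^c}$. We obtain
$$X(I)=m\sum_{\nu:\,(\nu|\theta)=a_I}M_I^\nu\,M_{I^c}^{-w_0(\nu-m\theta)},$$
where a multiplicity with a non dominant index is zero. For $(\nu|\theta)=a_I$, the number $M_I^\nu$ is the multiplicity of $V_\nu^\lev$ in $\bigotimes_{i\in I}V_{\lambda^i}^\lev$, as one sees on the top eigenspace of $\theta^\vee$. The same holds for $I^c$. Finally $w_0=w_\lev s_\theta$, where $w_\lev$ is the longest element of $W_\lev$. Hence $-w_0(\nu-m\theta)$ takes the value $a_{I^c}$ on $\theta^\vee$, and its restriction to $\lev_0$ is the highest weight of the dual of $V^\lev_\nu$. The sum is therefore $d(\lam)$.
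\end{proof}

If $a_1+\dots+a_n<2k+2$, then (\ref{up}) is strict and contradicts (\ref{down}). All the crossing numbers vanish, and one recovers the vanishing above the theta level proved in \cite{BGM1}.

\begin{theo}\label{theta}
Let $k$ be the theta level of $\lam$, and let $\mathbf a=(a_1,\dots,a_n)$. Then
$$D(\g,\lam,k)=d(\lam)\,D(\sl_2,\mathbf a,k).$$
This divisor is nonzero if and only if $d(\lam)\neq0$ and at least four of the weights $\lambda^i$ are nonzero.
\end{theo}
\begin{proof}
For $\sl_2$ one has $\lev_0=0$ and $d(\mathbf a)=1$. So the identity follows from theorem \ref{fold} and proposition \ref{Xtheta}. They also show that $D(\sl_2,\mathbf a,k)\cdot F$ is given by (\ref{degsl2}) for the four integers $a_{A_j}$. By section \ref{sl2} this is nonzero exactly when $1\le a_{A_j}\le k$ for all $j$, which requires four nonzero weights. Conversely, start with at least four positive $a_i$. As long as five or more remain, replace the two smallest by their sum, which is at most $\frac25(2k+2)<k+1$. This ends with four suitable blocks, to which the zero weights can be added arbitrarily.
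\end{proof}
By the case $r=1$ of the next theorem, $D(\sl_2,\mathbf a,k)$ is the Gromov--Witten divisor $G(1,\mathbf a,k)$ of $\P^k$.

\section{Lines in a Grassmannian and fusion coefficients}\label{lines}
From now on $\g=\sl_{r+1}$.

\begin{theo}\label{main}
Let $r,k\ge1$ and $n\ge4$. Let $\lambda^1,\dots,\lambda^n$ be partitions with at most $r$ rows and $k$ columns, of total size $(r+1)(k+1)$. Then, in $\mathrm{Pic}(\Mb_{0,n})$,
$$G(r,\lam,k)=D(\sl_{r+1},\lam,k).$$
\end{theo}
We shall deduce the theorem from lemma \ref{crossing}, which computes the crossing numbers, and proposition \ref{GW}, which counts the lines. The reduction to $n=4$ is not needed.

Put $p=r+k$, so that $\kappa=p+1$. We use variables $u$, $v$ and $x=(x_1,\dots,x_{r-1})$, and we let
$$\mathbf x=x_1\cdots x_{r-1},\qquad\Delta(u,x)=\prod_i(u-x_i)\prod_{i<j}(x_i-x_j),\qquad\varepsilon=(-1)^{(r-1)(r-2)/2}.$$
For $I\subset\{1,\dots,n\}$, let $s_I$ be the product of the Schur polynomials $s_{\lambda^i}$, $i\in I$, in $r$ variables. For a symmetric polynomial $s$ in $r$ variables we write
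$$\partial s=\frac{s(u,x)-s(v,x)}{u-v}.$$

\begin{lem}\label{crossing}
Under the assumption (\ref{critical}), for every $I$,
$$X(I)=\frac{\varepsilon}{(r-1)!}\sum_{m\ge1}m\,[u^{p+m}v^{p-m}\mathbf x^{p-1}]\ \Delta(u,x)s_I(u,x)\,\Delta(v,x)s_{I^c}(v,x).$$
\end{lem}
\begin{proof}
We index the constituents of $\ch_I$ by the partitions $\nu$ of $\sum_{i\in I}|\lambda^i|$ with at most $r+1$ rows, so that $M_I^\nu$ is a Littlewood--Richardson coefficient. Such a partition is encoded by the configuration of $r+1$ particles
$$S=\{\nu_i+r+1-i:1\le i\le r+1\}\subset\N=\{0,1,2,\dots\}.$$
The group $W_k$ permutes the particles and moves them by multiples of $\kappa$, with total displacement zero. So $\chi_\nu\ne0$ if and only if the particles are distinct modulo $\kappa$. In that case the folding corresponds to the unique configuration $\hat S$ obtained by such moves whose diameter is less than $\kappa$, and
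$$2\kappa\,e(\nu)=\sum_{t\in S}t^2-\sum_{t\in\hat S}t^2 .$$
If $\hat S\neq S$, some particle moves up. It lands on a site at least $\kappa$, so that $\min\hat S>0$. We retain that
\begin{align}\label{positive}
\hat S\subset\N,\qquad\text{and}\qquad 0\in\hat S\ \Longrightarrow\ \hat S=S .
\end{align}

Expanding $\ch_{I^c}$ in the same way, we have
$$X(I)=-\sum_{\nu,\nu'}e(\nu)\,M_I^\nu M_{I^c}^{\nu'}\,\pi(\chi_\nu\chi_{\nu'}).$$
Consider a nonzero term, with configurations $S$ and $S'$. By (\ref{orth}) the foldings of $\nu$ and $\nu'$ are dual weights, so $\hat S'=z-\hat S$ for some number $z$. By (\ref{critical}) the positions of all the particles of $S$ and $S'$ add up to $(r+1)\kappa$. Hence $z=\kappa$, and (\ref{positive}) shows that $\hat S\subset\{0,\dots,\kappa\}$.

Since $e(\nu)\ne0$, a particle of $S$ moves up. It can only go from $0$ to $\kappa$. Consequently exactly one particle moves up, and exactly one moves down, by $\kappa$. Moreover $0\in\hat S'$, so $S'=\hat S'$ by (\ref{positive}). Thus there are $m\in\{1,\dots,p\}$ and a set $B\subset\{1,\dots,p\}\setminus\{m\}$ with $r-1$ elements such that
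\begin{gather*}
S=\{\kappa+m\}\cup B\cup\{0\},\qquad\hat S=\{\kappa\}\cup B\cup\{m\},\\
S'=\{\kappa-m\}\cup(\kappa-B)\cup\{0\}.
\end{gather*}
Conversely, every such pair $(m,B)$ defines partitions $\nu$ and $\nu'$ with dual foldings. The depth is
$$e(\nu)=\frac{(\kappa+m)^2-\kappa^2-m^2}{2\kappa}=m .$$
Let $j$ be the number of elements of $B$ smaller than $m$. List $S$ in decreasing order. The reflection in the affine wall replaces its first entry by $\kappa$ and its last entry by $m$, and $j$ transpositions restore the order. So $\pi(\chi_\nu\chi_{\nu'})=-(-1)^j$ and
\begin{align}\label{XmB}
X(I)=\sum_{m,B}m\,(-1)^j\,M_I^\nu M_{I^c}^{\nu'}.
\end{align}

Both $S$ and $S'$ contain $0$. Hence $\nu$ and $\nu'$ have at most $r$ rows, and their multiplicities can be computed with $r$ variables. For a set $E$ of $r-1$ integers, let $x^E$ be the monomial whose exponents are the elements of $E$ in decreasing order. The bialternant formula gives
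\begin{align*}
M_I^\nu&=[u^{p+m}x^{B-1}]\,\Delta(u,x)s_I(u,x),\\
(-1)^jM_{I^c}^{\nu'}&=[v^{p-m}x^{p-B}]\,\Delta(v,x)s_{I^c}(v,x),
\end{align*}
because exactly $j$ elements of $p-B$ exceed $p-m$. The last coefficient vanishes if $m\in B$, by antisymmetry, and also if $m>p$. So in (\ref{XmB}) we may let $m$ run over all positive integers, and $B$ over all subsets of $\{1,\dots,p\}$ with $r-1$ elements. Finally, for two polynomials $Q$ and $Q'$ antisymmetric in $x$,
$$\sum_B\big([x^{B-1}]Q\big)\big([x^{p-B}]Q'\big)=\frac{\varepsilon}{(r-1)!}\,[\mathbf x^{p-1}]\,QQ',$$
since $\varepsilon$ is the sign of the permutation which reverses $r-1$ letters. This proves the lemma.
\end{proof}

The lines of $\Gr(r,p)$ are parametrized by the variety $Y$ of flags $U_{r-1}\subset U_{r+1}\subset\C^p$, where indices denote dimensions. We identify $x$ with the Chern roots of $U_{r-1}^*$ and $u,v$ with those of $(U_{r+1}/U_{r-1})^*$.

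\begin{prop}\label{GW}
Under the assumption (\ref{critical}), for every F-curve,
\begin{align*}
G(r,\lam,k)\cdot F&=\int_Y\prod_{j=1}^4\partial s_{A_j}\\
&=\frac{-\varepsilon}{2\,(r-1)!}\,[u^{p-1}v^{p-1}\mathbf x^{p-1}]\ (u-v)^2\Delta(u,x)\Delta(v,x)\prod_{j=1}^4\partial s_{A_j}.
\end{align*}
\end{prop}
\begin{proof}
The first equality is essentially in \cite{BG,CGHKLX}, and we recall its proof. By the splitting axiom \cite{KM}, $G(r,\lam,k)\cdot F$ is a sum over the ways to distribute the degree among the varying component and the four fixed tails. Four-point invariants of degree zero vanish, so the tails have degree zero and contribute the cup products $\sigma_{A_j}=\prod_{i\in A_j}\sigma_{\lambda^i}$. We are left with the four-point invariant of degree one of the classes $\sigma_{A_1},\dots,\sigma_{A_4}$.

Let $Z$ be the universal line, that is the variety of flags $U_{r-1}\subset U_r\subset U_{r+1}$, with its projections $\varphi$ to $Y$ and $\psi$ to $\Gr(r,p)$. The space $\Mb_{0,4}(\Gr(r,p),1)$ maps birationally onto the fourth fibre power of $Z$ over $Y$, compatibly with the evaluations. So the invariant is $\int_Y\prod_j\varphi_*\psi^*\sigma_{A_j}$. With $u=c_1((U_r/U_{r-1})^*)$ we have $\psi^*\sigma_{A_j}=s_{A_j}(u,x)$. The push-forward along the $\P^1$-bundle $\varphi$ is the divided difference in $u$ and $v$, which gives the first equality.

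The second equality is a Gysin formula (see \cite{DP} for general ones). Let $\tilde Y$ be the variety of flags $U_1\subset\dots\subset U_{r+1}\subset\C^p$, and put $t_i=c_1((U_i/U_{i-1})^*)$, so that $(t_1,\dots,t_{r+1})=(x,u,v)$. The push-forward of a polynomial $Q(t)$ to $\Gr(r+1,p)$ is its antisymmetrization divided by $\prod_{i<j}(t_i-t_j)$. Integration over $\Gr(r+1,p)$ takes the coefficient of the Schur polynomial of the rectangle $(p-r-1)^{r+1}$. Thus $\int_{\tilde Y}Q$ is the coefficient of $t_1^{p-1}t_2^{p-2}\cdots t_{r+1}^{p-1-r}$ in the antisymmetrization of $Q$, that is
$$\int_{\tilde Y}Q=[(t_1\cdots t_{r+1})^{p-1}]\ Q\prod_{i<j}(t_j-t_i).$$
The class $(u-v)\prod_{i<j}(x_i-x_j)$ pushes forward to the constant $2\,(r-1)!$ on $Y$. Its product with $\prod_{i<j}(t_j-t_i)$ is $-\varepsilon(u-v)^2\Delta(u,x)\Delta(v,x)$. The projection formula concludes the proof.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}.} Let $F$ be an F-curve. We have
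$$\sum_J(-1)^{|J|}s_{A_J}(u,x)\,s_{A_J^c}(v,x)=\prod_{j=1}^4\big(s_{A_j}(v,x)-s_{A_j}(u,x)\big)=(u-v)^4\prod_{j=1}^4\partial s_{A_j}.$$
Hence theorem \ref{fold} and lemma \ref{crossing} show that $D(\sl_{r+1},\lam,k)\cdot F$ equals
$$\frac{-\varepsilon}{2\,(r-1)!}\sum_{m\ge1}m\,[u^{p+m}v^{p-m}\mathbf x^{p-1}]\ (u-v)^4\Delta(u,x)\Delta(v,x)\prod_{j=1}^4\partial s_{A_j}.$$
By (\ref{parts}) this is the last expression of proposition \ref{GW}. The two divisors have the same degree on every F-curve, so they are equal. \qed

\medskip
Fakhruddin's formula is a difference of large numbers, and it does not show when the result is zero. At the critical level we now have a formula without cancellation.

\begin{cor}
Under the assumption (\ref{critical}), the divisor $D(\sl_{r+1},\lam,k)$ is nonzero if and only if there are four blocks $A_1,\dots,A_4$ such that $\prod_j\partial s_{A_j}\ne0$ in the cohomology of $Y$. Its degrees on the F-curves are sums of products of Littlewood--Richardson coefficients and of Schubert structure constants of $Y$.
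\end{cor}
\begin{proof}
By theorem \ref{main} and proposition \ref{GW}, these degrees are the integrals over $Y$ of the classes $\prod_j\partial s_{A_j}$, which have top degree. Each $s_{A_j}$ is a nonnegative combination of Schur polynomials, and each $\partial s_\mu$ is either zero or a Schubert class of $Y$ (see \cite{BKT}).
\end{proof}
The structure constants of $Y$ are counted by the puzzles of \cite{BKPT}. Note also that the isomorphism $\Gr(r,r+k)\simeq\Gr(k,r+k)$ transposes the partitions. So theorem \ref{main} contains the identity $D(\sl_{r+1},\lam,k)=D(\sl_{k+1},{}^t\lam,r)$ of \cite{BGM1}.

\bigskip\paragraph{\bf Illustration} Take $r=2$, $k=3$ and the partitions $(3,1)$, $(2,1)$, $(2,1)$, $(2)$. They have $7>2(r+1)$ rows and $9>2(k+1)$ columns altogether, so neither they nor their transposes satisfy the condition of \cite{CGHKLX}. Let $h_1,h_2$ be the complete symmetric polynomials in $x,u,v$. The four divided differences are $xh_2$, $xh_1$, $xh_1$ and $h_1$. As $x^3$ pushes forward to $h_1$ on $\Gr(3,5)$, the number of lines is
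$$\int_{\Gr(3,5)}h_1^4h_2=2 .$$
On the other side $\kappa=6$, the bundle has rank $3$, and the Casimir values of the four weights add up to $88/3$. The three inner sums in (\ref{Fak1}) are $20$, $20$ and $24$. The degree is thus $(88-64)/12=2$.

\end{document}
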